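# $\theta(p_c,\mathbb Z^d)=0$ or a heavy tail

Claude

*Autonomous unpublished manuscript*

## 1 $\theta(p_c,\mathbb Z^d)=0$ or a heavy tail

Let $d\ge3$. Under $P_p$, the sites of $\mathbb Z^d$ are open independently with probability $p$, and closed otherwise. We write $C(x)$ for the open cluster of $x$, which is empty if $x$ is closed, and we set
$$\theta(p,\mathbb Z^d)=P_p\big(|C(0)|=\infty\big),\qquad p_c=\sup\{\,p:\theta(p,\mathbb Z^d)=0\,\}\in\,]0,1[\,.$$

Until 2026, the absence of percolation at $p_c$ was known in the plane, in high dimensions and in half-spaces [2], but not in $\mathbb Z^3$; see [7] for the history. In August 2026, Cerf obtained the following partial result, with a proof that he estimates at 257 pages.

**Theorem 1.1** (Cerf [7], theorems 1.2 and 1.3)**.** *Let $d\ge3$ and $p\in\,]0,1[$. If $\theta(p,\mathbb Z^d)>0$ and*
$$\liminf_{n\to\infty}\frac1{\ln n}\ln\ln\Big(\frac1{P_p(n\le|C(0)|<\infty)}\Big)>0,\tag{1.1}$$
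*then $p>p_c$. Consequently, either $\theta(p_c,\mathbb Z^d)=0$, or the lower limit in* (1.1) *vanishes at $p=p_c$.*

The equality $\theta(p_c,\mathbb Z^d)=0$ has since been established, and it implies theorem 1.1. Its proof has two stages. The first is a connection inequality conjectured by Kozma and Nitzan [15] and proved by AI systems [16, 18]. The shortest proofs that we know, due to Blanc-Renaudie [4], Gouéré [9] and Jorritsma [13], establish a stronger family of inequalities by induction, and run a Markov chain on clusters within each step. The second stage is the dynamic renormalization of [15], in the line of [2, 11]. For the site model, see [4, 5].

We give here a short direct proof of theorem 1.1, which needs neither stage and quotes no result from [7]. It does not give $\theta(p_c,\mathbb Z^d)=0$ unconditionally, but it works under a much weaker assumption than (1.1).

**Theorem 1.2.** *Let $d\ge3$ and $p\in\,]0,1[$. If $\theta(p,\mathbb Z^d)>0$ and*
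$$P_p\big(m\le|C(0)|<\infty\big)\le m^{-80d^2}\tag{1.2}$$
*for infinitely many integers $m$, then $p>p_c$.*

Theorem 1.1 follows at once. Under (1.1), there is $\alpha>0$ such that the probability in (1.2) is at most $\exp(-m^\alpha)$ for $m$ large, so (1.2) holds. For the last assertion, note that the lower limit in (1.1) is never negative, because $P_p(n\le|C(0)|<\infty)$ tends to $0$.

## 2 A guide to the text

**The strategy.** We study the probability that two distinct clusters join a box of radius $r$ to the boundary of a concentric box of radius $n$. If it is much smaller than $1/n$, and if the small box is very likely to meet an infinite cluster, then $p>p_c$ (section 3). The hypothesis (1.2) serves only to secure the second condition, with $r$ a small power of $n$ (section 4).

The first condition comes from a loop of three inequalities. Up to powers of $r$ and $\ln n$, and error terms:

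- the density of the small boxes meeting two long clusters is at most the density of the sites touching two long clusters (section 5);
- a long cluster $K$ accounts for at most $|K|^{1/2}$ such sites (section 6);
- the $r$-neighbourhood of $K$ has at least $|K|^{1-1/d}$ boundary sites, and each of them is the centre of a small box meeting two long clusters (section 7).

Since $1-1/d>1/2$, each turn of the loop gains a power of $n$. Thirteen turns are enough (section 8).

**The sources.** Section 6 is the argument of Aizenman, Kesten and Newman [1], as simplified by Gandolfi, Grimmett and Russo [8] and made quantitative by Cerf [6]. The two lemmas of section 5 are also essentially in [6], the first being a variant of a lemma of Kozma and Nachmias [14]. The idea of feeding a two-arms estimate back into itself comes from [6] too. The packing argument of section 4, and the idea of playing isoperimetry against square root fluctuations, are taken from [7] (proposition 14.2, sections 10 and 93). It is known that a small two-arms probability yields a finite size criterion; see [3] and the introduction of [15].

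The step that we have not found elsewhere is lemma 7.1, which closes the loop. It replaces the travel times and the intertwined explorations of [7].

Kozma and Nitzan also record an unpublished remark from 2012: through the half-space theorem [2], a first moment bound on the distance to the infinite cluster along a line would give $\theta(p_c)=0$. With section 4, this would be another route to theorem 1.1. We have not seen a written proof, and we use neither this remark nor [2].

**Notation.** We fix $d\ge3$ and $p\in\,]0,1[$ with $\theta=\theta(p,\mathbb Z^d)>0$, and we write $P=P_p$. The state of a site $y$ is $\omega(y)\in\{0,1\}$, where $1$ means open. The letter $c$ stands for a positive constant depending only on $d$ and $p$, which may change from line to line.

Distances are taken in the supremum norm, and "neighbour" means nearest neighbour. We put $B(z,n)=\{y\in\mathbb Z^d:|y-z|_\infty\le n\}$ and $B(n)=B(0,n)$. For $V\subset\mathbb Z^d$, the set $\partial V$ consists of the sites of $V$ having a neighbour outside $V$.

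A *boundary cluster* of a box $\Lambda$ is a connected component of the open sites of $\Lambda$ which meets $\partial\Lambda$. Let $T(z,r,\Lambda)$ be the event that $B(z,r)$ meets at least two boundary clusters of $\Lambda$. Stopping open paths at their first visit to $\partial\Lambda'$, we see that, for boxes $\Lambda',\Lambda$,
$$B(z,r)\subset\Lambda'\subset\Lambda\quad\Longrightarrow\quad T(z,r,\Lambda)\subset T(z,r,\Lambda').\tag{2.1}$$
The proof involves two quantities, defined for $1\le r<n$:
$$h(r)=P\big(B(r-1)\text{ meets no infinite cluster}\big),\qquad t(r,n)=P\big(T(0,r,B(n))\big).$$

**The tools.** We use three classical inequalities.

- *FKG* [10]: if $F,G$ are increasing events, then $P(F\cap G)\ge P(F)P(G)$.
- *Hoeffding* [12]: if $\xi_1,\dots,\xi_k$ are independent Bernoulli variables with parameter $p$, and $s\ge0$, then $\sum_{i\le k}(p-\xi_i)$ exceeds $s\sqrt k$ with probability at most $e^{-2s^2}$.
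- *Loomis–Whitney* [17]: if $V\subset\mathbb Z^d$ is finite, then $|V|^{d-1}$ is at most the product of the cardinalities of its projections on the $d$ coordinate hyperplanes. A line parallel to an axis which meets $V$ also meets $\partial V$, hence
$$|V|^{1-1/d}\le|\partial V|.\tag{2.2}$$

## 3 The finite size criterion

**Proposition 3.1.** *There is an absolute constant $\delta>0$ such that, if*
$$(N+1)\big(h(r)+t(r,N)\big)<\delta\tag{3.1}$$
*for some integers $1\le r<N$, then $p>p_c$.*

*Proof.* Call a site $z$ *good* if $T(z,r,B(z,N))$ does not occur and there is an open path $\gamma_z$ in $B(z,N+1)$ from $B(z,r-1)$ to $\partial B(z,N+1)$. A site fails to be good with probability at most $h(r)+t(r,N)$.

Let $z,z'$ be good neighbours. Both $\gamma_z$ and $\gamma_{z'}$ start in $B(z,r)$ and visit $\partial B(z,N)$. Since only one boundary cluster of $B(z,N)$ meets $B(z,r)$, these two paths lie in the same open cluster. An infinite self-avoiding path of good sites thus produces an infinite open cluster.

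View each edge of the square lattice $N\mathbb Z^2\times\{0\}^{d-2}$ as a segment of $N+1$ sites, and call it *occupied* if all these sites are good. The probability that an edge is not occupied is the same for all edges, and it is a polynomial in the percolation parameter. By (3.1) it is smaller than $\delta$ at $p$, hence also at some $q<p$.

The state of an edge depends only on the sites within distance $N+1$ of it. Moreover, at most $\kappa$ edges lie within distance $2N+2$ of a given edge, where $\kappa$ is an absolute constant. Among any $\ell$ edges, we can therefore select at least $\ell/\kappa$ with independent states. So these $\ell$ edges are all unoccupied with $P_q$-probability at most $\delta^{\ell/\kappa}$.

At most $\ell4^\ell$ dual circuits of length $\ell$ surround the origin. We choose $\delta$ so that $\sum_{\ell\ge1}\ell4^\ell\delta^{\ell/\kappa}<1$. The Peierls argument then gives an infinite path of occupied edges with positive $P_q$-probability. Hence $\theta(q,\mathbb Z^d)>0$ and $p>q\ge p_c$. $\square$

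## 4 The holes are small

**Lemma 4.1.** *For any $m\ge1$,*
$$h(2m^2)\le(1-\theta)^m+m\,P\big(m\le|C(0)|<\infty\big).$$

*Proof.* The sites $x_j=(2mj,0,\dots,0)$, $0\le j<m$, belong to $B(2m^2-1)$. The event $\{|C(x_j)|<m\}$ has probability at most $1-\theta$ and depends only on the box $B(x_j,m-1)$. These boxes are disjoint, so the $m$ events are independent. If no $x_j$ is in an infinite cluster, then either all these events occur, or $m\le|C(x_j)|<\infty$ for some $j$. $\square$

## 5 From boxes to sites

**Lemma 5.1.** *For $r\ge1$ and $a,b\in B(r)$,*
$$P\big(a\leftrightarrow b\text{ in }B(2r)\big)\ge\frac1{c\,r^{2d(d-1)}}.$$

*Proof.* Suppose first that $b=a+\ell e_i$, where $e_i$ is a coordinate vector and $\ell\ge0$. Put $k=\lfloor\ell/2\rfloor\le r$. The site $a$ is connected to $\partial B(a,k)$ inside $B(a,k)$ with probability at least $\theta$. Hence some $w\in\partial B(a,k)$ satisfies
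$$P\big(a\leftrightarrow w\text{ in }B(a,k)\big)\ge\theta/|\partial B(r)|,$$
and by symmetry we may take $w_i=a_i+k$.

The reflection in the hyperplane $\{x_i=a_i+k\}$ fixes $w$, so the same bound holds with $a'=a+2ke_i$ in place of $a$. Both boxes $B(a,k)$, $B(a',k)$ lie in $B(2r)$, and $b$ is either $a'$ or a neighbour of $a'$. By FKG,
$$P\big(a\leftrightarrow b\text{ in }B(2r)\big)\ge p\,\theta^2/|\partial B(r)|^2.$$
In general, we go from $a$ to $b$ within $B(r)$ by changing one coordinate at a time, and we apply FKG to these $d$ connections. $\square$

Until the end of section 7, we fix integers $r\ge1$ and $n\ge2r$, and we set
$$\Lambda=B(4n),\qquad D=B(2n).$$
Let $\mathcal C$ be the collection of the boundary clusters of $\Lambda$. For $K\subset\Lambda$, we denote by $\overline K$ the set $K$ together with its neighbours in $\Lambda$. We define
$$M(y)=\big|\{K\in\mathcal C:y\in\overline K\}\big|,\qquad H=\sum_{y\in D}P\big(M(y)\ge2\big).$$

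**Lemma 5.2.** *We have $n^d\,t(r,5n)\le c\,r^{2d^2+d}H$.*

*Proof.* Fix $z\in B(n)$ and $a,b\in B(z,r)$, and put $Q=B(z,2r)\subset D$. Let $K$ range over the connected subsets of $\Lambda$ which contain $a$, meet $\partial\Lambda$ and satisfy $b\notin\overline K$. Consider the events

- $E_K$: the cluster of $a$ in $\Lambda$ is $K$;
- $F_K$: an open path in $\Lambda\setminus\overline K$ joins $b$ to $\partial\Lambda$;
- $G_K$: an open path in $\Lambda\setminus\overline K$ joins $b$ to a neighbour of a site of $\overline K\cap Q$.

The event that $a$ and $b$ lie in distinct boundary clusters is the disjoint union of the events $E_K\cap F_K$. The event $E_K$ depends only on $\overline K$, while $F_K$ and $G_K$ are increasing and depend only on $\Lambda\setminus\overline K$.

An open path from $b$ to $a$ in $Q$, stopped just before it enters $\overline K$, realizes $G_K$. Lemma 5.1 thus bounds $P(G_K)$ from below, and FKG gives
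$$P(E_K\cap F_K)\le c\,r^{2d(d-1)}P(E_K\cap F_K\cap G_K).$$
On the last event, some site $y\in\overline K\cap Q$ has a neighbour in the cluster of $b$. This is a boundary cluster other than $K$, so $M(y)\ge2$.

We sum over $K$, then over $a,b$. Using (2.1) with $\Lambda\subset B(z,5n)$, we obtain
$$t(r,5n)\le P\big(T(z,r,\Lambda)\big)\le c\,r^{2d^2}\sum_{y\in B(z,2r)}P\big(M(y)\ge2\big).$$
We finally sum over $z\in B(n)$. Each $y\in D$ is counted at most $|B(2r)|$ times. $\square$

## 6 The square root bound

We define
$$W=E\Big(\sum_{K\in\mathcal C}|\overline K\cap D|^{1/2}\Big).$$

**Lemma 6.1.** *We have $H\le c\,(1+W\ln n)$.*

*Proof.* Let $y\in D$. Whatever the state of $y$, we have $M(y)\ge1$ if and only if a neighbour of $y$ is joined to $\partial\Lambda$ by an open path in $\Lambda\setminus\{y\}$. Thus $\min(M(y),1)$ is independent of the centred variable $p-\omega(y)$. In addition, $M(y)\ge2$ forces $\omega(y)=0$. Writing $M=\min(M,1)+(M-1)^+$, we get
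$$E\big((p-\omega(y))M(y)\big)=p\,E\big((M(y)-1)^+\big)\ge p\,P\big(M(y)\ge2\big).$$
For $A\subset D$, set $S(A)=\sum_{y\in A}(p-\omega(y))$. Summing over $y\in D$ yields
$$pH\le E\Big(\sum_{K\in\mathcal C}S(\overline K\cap D)\Big).\tag{6.1}$$

Fix $x\in\partial\Lambda$ and explore its cluster in $\Lambda$. We first examine $x$. Then, as long as possible, we examine a new site of $\Lambda$ adjacent to an examined open site, chosen by a deterministic rule. If $x$ belongs to $K\in\mathcal C$, the set examined in the end is $\overline K$.

Record in order the states of the examined sites which lie in $D$, and continue this list with independent Bernoulli variables of parameter $p$. Each examined site is new and is chosen from the previous answers, so the list $(\xi_i)$ is i.i.d. If $x\in K$ and $|\overline K\cap D|=k$, then $S(\overline K\cap D)=\sum_{i\le k}(p-\xi_i)$.

We apply Hoeffding's inequality and a union bound over $x$ and $k$. Outside an event of probability at most $|\Lambda|^2e^{-2(\ln n)^2}$, we have
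$$\forall K\in\mathcal C\qquad S(\overline K\cap D)\le|\overline K\cap D|^{1/2}\ln n.$$
On the exceptional event, the sum in (6.1) is at most $\sum_{y\in D}M(y)\le2d|\Lambda|$. Therefore
$$pH\le W\ln n+2d|\Lambda|^3e^{-2(\ln n)^2},$$
and the last term is bounded uniformly in $n$. $\square$

## 7 Isoperimetry closes the loop

**Lemma 7.1.** *We have*
$$W\le c\,r^d\,n^{d-1/6}\Big(\frac1n+h(r)+t(r,n)\Big).$$

*Proof.* We thicken each $K\in\mathcal C$ into
$$K^+=\{\,z\in B(3n):B(z,r)\cap K\ne\varnothing\,\}.$$
This set contains $\overline K\cap D$. If $\overline K\cap D$ is not empty, then $K$ meets $\partial B(k)$ for each $k$ with $2n<k\le3n$, so that $|K^+|\ge n$. Since $d\ge3$, we have $1/2-1/d\ge1/6$, and (2.2) gives
$$|\overline K\cap D|^{1/2}\le|K^+|^{1/2}\le n^{-1/6}|K^+|^{1-1/d}\le n^{-1/6}|\partial K^+|.\tag{7.1}$$
The inequality between the extreme terms is trivial when $\overline K\cap D$ is empty.

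Let $Z$ be the set of the sites $z\in B(3n)$ such that $B(z,r-1)$ meets no infinite cluster or $T(z,r,\Lambda)$ occurs. By (2.1) with $B(z,n)\subset\Lambda$,
$$E|Z|\le|B(3n)|\big(h(r)+t(r,n)\big).\tag{7.2}$$
We claim that
$$\partial K^+\subset\partial B(3n)\cup Z.$$
Indeed, let $z\in\partial K^+\setminus\partial B(3n)$. It has a neighbour $z'\in B(3n)\setminus K^+$. The box $B(z,r-1)$ is contained in $B(z',r)$, so it misses $K$. If it meets no infinite cluster, then $z\in Z$. Otherwise it meets a boundary cluster of $\Lambda$, which is not $K$. As $B(z,r)$ also meets $K$, the event $T(z,r,\Lambda)$ occurs, and again $z\in Z$.

The boundary clusters are disjoint, so a site belongs to at most $|B(r)|$ of the sets $K^+$. Consequently
$$\sum_{K\in\mathcal C}|\partial K^+|\le|B(r)|\big(|\partial B(3n)|+|Z|\big).$$
We take expectations and conclude with (7.1) and (7.2). $\square$

## 8 Synthesis

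Lemmas 5.2, 6.1 and 7.1 together show that, for all $r\ge1$ and $n\ge2r$,
$$t(r,5n)\le c\,r^{2d^2+2d}\,\frac{\ln n}{n^{1/6}}\Big(\frac1n+h(r)+t(r,n)\Big).\tag{8.1}$$
The additive constant of lemma 6.1 has been absorbed in the term $1/n$.

*Proof of theorem 1.2.* Let $m$ be a large integer satisfying (1.2), and set
$$r=2m^2,\qquad n=r^{36d^2},\qquad t_j=t(r,5^jn).$$
By lemma 4.1, for $m$ large enough,
$$h(r)\le(1-\theta)^m+m^{1-80d^2}\le(2m^2)^{-39d^2}=n^{-13/12}.\tag{8.2}$$
Since $d\ge3$, we have $r^{2d^2+2d}\le r^{3d^2-3}=r^{-3}n^{1/12}$. The factor $r^{-3}$ absorbs the constant and the logarithm in (8.1). Applying (8.1) at the scales $5^jn$, we thus get, for $m$ large enough,
$$t_{j+1}\le\frac13\,n^{-1/12}\Big(\frac2n+t_j\Big),\qquad0\le j\le12.$$
Starting from $t_0\le1$, we obtain by induction that $t_j\le n^{-j/12}$ for $0\le j\le13$. With $N=5^{13}n$, this bound and (8.2) give
$$(N+1)\big(h(r)+t(r,N)\big)\le2\,(5^{13}n+1)\,n^{-13/12}.$$
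The right-hand side is smaller than $\delta$ for $m$ large enough, and proposition 3.1 yields $p>p_c$. $\square$
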